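\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\title[Universality of Morin Thom polynomials]{On the universality of Thom polynomials of Morin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

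\begin{document}
\thanks{Keywords: Thom polynomial, Morin singularity, Segre class.
AMS Subject classification 32S20, 14C05, 68Q17}

\begin{abstract}
The Morin singularities $A_n$ form the simplest series of contact singularities, yet no closed formula is known for their Thom polynomials. We prove that these polynomials are universal. The Segre class of any scheme given by bilinear equations with integer coefficients can be read from one coefficient of a linear substitution into the Thom polynomial of $A_n$, where $n$ and the substitution are found in polynomial time. Consequently, computing Thom polynomials of Morin singularities is at least as hard as counting the complex solutions of an arbitrary system of polynomial equations.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map has a Morin singularity $A_n$ at a point if its local algebra there is $\C[x]/(x^{n+1})$. For a generic map of relative dimension $\ell\geq0$, the closure of the set of these points represents a universal polynomial $\tp(A_n)$ in the quotient Chern classes. Feh\'er and Rim\'anyi \cite{FR07} assembled the polynomials for all $\ell$ into one Thom series, and pointed out the problem of finding closed formulas for such series.

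B\'erczi and Szenes \cite{BS} expressed the Thom series of $A_n$ as an iterated residue. Its numerator is the class of a Borel orbit closure, which they calculated for $n\leq6$. Other formulas use Euler classes on a punctual Hilbert scheme \cite{FR12}, a non-associative Hilbert scheme \cite{Ka}, or a tree of blow-ups \cite{Be}. Each has an ingredient that must be computed separately for every $n$. Feh\'er and Rim\'anyi ask in the final section of \cite{FR12} whether there is a closed formula for the whole series $\{A_n\}$. Kazarian \cite[Sect.~9]{Ka} doubts that it will ever be computed.

In this paper we show that the problem contains the general problem of enumerative geometry. Let $P_n(z_1,\ldots,z_n)$ be the value of $\tp(A_n)$, in relative dimension $\binom n2$, at
\[
1+c_1+c_2+\ldots=\frac{\prod_{i\leq j}(1+z_i+z_j)}{\prod_i(1+z_i)}.
\]
For example, $P_2=c_2^2+c_1c_3+2c_4=3z_1^2z_2^2$. Given bilinear equations of a scheme $V\subset\PP^r\times\PP^r$, we construct in polynomial time a number $n$, a linear substitution into $P_n$, and a monomial. The coefficient of this monomial is the generating function of the Segre class of $V$, up to explicit linear factors and a normalization. See Theorem~\ref{main}. The equations may be overdetermined, and $V$ may be reducible or non-reduced. It follows that the number of solutions of any polynomial system over $\Z$, and the Euler characteristic of its solution set, can be computed in polynomial time from characteristic numbers of Morin singularities (Corollary~\ref{count}).

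The shape of the theorem is modelled on the product rule of \cite{FR07}, which recovers one Thom polynomial as a coefficient of a substitution into another. Our proof also starts from a product singularity. We degenerate its algebra to an algebra $B$ with only one deformation of negative degree. This allows us to decide exactly which graded algebras near $B$ are limits of $A_n$. They form the deformation to the normal cone of a prescribed scheme.

The closest earlier results are the forms of Murphy's law \cite{Va} for Hilbert schemes of points due to Erman \cite{Er} and Jelisiejew \cite{Je}. They concern singularity types, and do not determine the class of the curvilinear component. The idea of enlarging an algebra in order to control its negative tangents is taken from \cite{Je}. The encoding of equations by graded ideals combines von Staudt's constructions with ideas from \cite{Pa,Er}, and Lemma~\ref{lift} adapts the rigidity argument of Schlessinger \cite{Sch}.

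\section{Thom polynomials and equivariant multiplicities}

We work over $\C$. We say that a function $\phi$ has weight $\chi$ under a torus if $\phi(tp)=\chi(t)\phi(p)$. For a representation $F$, the product of its non-zero weights is denoted by $e'(F)$.

Let $N=\C^n$, let $W=\Hom(S^2N,N)$ be the space of commutative multiplications, and let $\cA\subset W$ be the scheme of associative ones. By adjoining a unit we identify a nilpotent multiplication with a local algebra. Let $Y\subset\cA$ be the closure of the $GL(N)$-orbit of $\C[x]/(x^{n+1})$. The diagonal torus $T$ acts so that the basis vectors $x_i$ of $N$, as functions on $N^*$, have weights $z_i$. Thus the structure constant $\mu_{ij}^k$ has weight $z_i+z_j-z_k$.

The link between $Y$ and the Thom series goes back to \cite{BS,FR12,Ka}. We use the following form.

\begin{proposition}\label{class}
The $T$-equivariant class of $Y\subset W$ is $P_n$.
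\end{proposition}

\begin{proof}
Let $\mathcal H$ be the closure, in the Hilbert scheme, of the set of ideals $I\subset\mathfrak m=(x_1,\ldots,x_n)$ with quotient $\C[x]/(x^{n+1})$. Let $\mathcal N$ be the bundle with fiber $\mathfrak m/I$. By Damon's partial resolution (see \cite{FR12}), the Thom polynomial for germs $N^*\to S^2N^*$ is the integral over $\mathcal H$ of the Euler class of $\mathcal N\otimes S^2N^*$.

The polynomials $x_ix_j-\sum_k\mu_{ij}^kx_k$ give a section of this bundle over $W\times\mathcal H$. It vanishes if and only if $N\to\mathfrak m/I$ is an isomorphism and $\mu$ is the induced multiplication. So its zero scheme is the graph of a morphism from an open subset of $\mathcal H$ to $W$. It is reduced, has the expected codimension, and maps bijectively to $Y$.
\end{proof}

Let a torus $S$ act on a pure-dimensional variety $M$, and suppose that $p$ lies on exactly one irreducible component $M_0$ of $M^S$. By the localization theorem \cite[Sect.~2.3]{Br}, the class $[M]$ comes from a unique class on $M^S$ after the non-zero characters are inverted. The coefficient of $[M_0]$ in that class is the \emph{equivariant multiplicity} $e_S(M,p)$. It is a rational function on $\Lie S$ of degree $\dim M_0-\dim M$. For instance,
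\begin{equation}\label{Pn}
P_n=e'(W)\,e_T(Y,0).
\end{equation}

\begin{lemma}\label{mult}
Whenever the multiplicities below are defined, the following hold.
\begin{enumerate}
\item If $\pi:M'\to M$ is equivariant and smooth at $p$, then $e_S(M',p)=e_S(M,\pi(p))/e'(\ker d_p\pi)$.
\item If $S=\C^*$ and all weights of $T_pM$ are non-zero and of the same sign, then $e_S(M,p)\neq0$.
\item Let $S'\subset S$ be a subtorus. Suppose that $p$ lies on only one component $M_1$ of $M^{S'}$, and let $p'\in M_1$ be general. Then for general $\theta\in\Lie S'$ and $\lambda\in\Lie S$,
\[
\lim_{\epsilon\to0}\epsilon^{\dim M_1-\dim M_0}\,e_S(M,p)(\theta+\epsilon\lambda)
=e_{S'}(M,p')(\theta)\cdot e_S(M_1,p)(\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by pulling back the localized class. In (2) the multiplicity is, up to sign, the degree of a weighted cone; see \cite[Sect.~4]{Br}.

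For (3), invert only the characters that are non-trivial on $S'$. Then $[M]=\sum a_V[V]$, where the $V$ are $S$-invariant subvarieties of $M^{S'}$ and the $a_V$ are regular at $\theta$. Hence $e_S(M,p)$ is the sum of the $a_V$ times the multiplicities of $V$ along $M_0$, over $M_0\subset V\subset M_1$. The latter are functions on $\Lie(S/S')$ of degree $\dim M_0-\dim V$, so only $V=M_1$ survives in the limit. Restricting the action to $S'$ gives $a_{M_1}(\theta)=e_{S'}(M,p')(\theta)$.
\end{proof}

We also need slices. Let $p\in Y$ be fixed by $S\subset T$. Choose $S$-invariant complements $W_1$ to $\mathfrak{gl}(N)\cdot p$ in $W$, and $\mathfrak q$ to the stabilizer of $p$ in $\mathfrak{gl}(N)$. The \emph{slice} is $Y_1=Y\cap(p+W_1)$. The map $\mathfrak q\times Y_1\to Y$, $(q,y)\mapsto(1+q)y$, is equivariant and \'etale at $(0,p)$.

\begin{lemma}\label{slice}
A non-zero vector of $T_pY_1$ defines a non-trivial first order deformation of the unital algebra $p$.
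\end{lemma}

\begin{proof}
On $Y$, multiplication by any element of $N$ has trace zero. Thus, to first order too, $N$ is the kernel of the trace form of the unital algebra. A trivialization therefore preserves $N$, and the vector lies in $\mathfrak{gl}(N)\cdot p$.
\end{proof}

\section{A degeneration of a product singularity}\label{construction}

\subsection{Graded ideals.}
Take finitely many variables $t_i$, each with a \emph{color}, and let $C=\C[t]/(t)^4$. We grade $C$ by the number of variables of each color. Let $K\subset(t)^2$ be a monomial ideal of $C$, and let $E$ be the space of graded linear maps from $K$ to the span of the other monomials. Let $X\subset E$ be the scheme of those $x$ whose graph is an ideal.

For a monomial $m\in K$ put $\kappa(m)=1$ and $m^x=m+x(m)$. For the other monomials put $\kappa(m)=0$ and $m^x=m$. For $m,m'\neq1$ write
\[
m^x\,m'^x=\sum\gamma_{mm'}^{m''}(x)\,m''^x,\qquad \nu=\kappa(m'')-\kappa(m)-\kappa(m'),
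\]
where $m''$ runs over the monomials of $C$ with the same colors as $mm'$. Then $\nu\in\{-1,0,1\}$. The coefficients $\gamma$ with $\nu=-1$ generate the ideal of $X$; call them $g=(g_1,g_2,\ldots)$. The closure
\[
\cZ=\overline{\{(x,s,y)\ :\ g(x)=sy,\ s\neq0\}}
\]
is the deformation of $E$ to the normal cone of $X$. Our aim is to find the equivariant multiplicity of $\cZ$ inside $P_n$.

Assign to the colors positive multiples of $4$, in such a way that a sum of at most six of them determines its summands. A greedy choice gives numbers that are polynomial in the number of colors. Let $w$ be the resulting weighted degree, and put
\[
\omega=3\max w(t_i),\qquad a=50\,\omega,\qquad n+1=a^8\dim C .
\]
Our product singularity has the local algebra
\[
Q=C\otimes\C[u_1,\ldots,u_4,v_1,\ldots,v_4]/(u_1^a,\ldots,v_4^a).
\]

\subsection{The algebra $B$.}
Take two more variables $u_0,v_0$. A Laurent monomial has a \emph{left degree}, to which $t_i$ contributes $w(t_i)$ and each $u_i$ contributes $1$, and a \emph{right degree}, to which each $v_j$ contributes $1$. It is \emph{balanced} if the two agree, and then the common value is its \emph{degree}. Its \emph{type} consists of its color degree and the exponents of $u_1,\ldots,u_4,v_1,\ldots,v_4$. Let $\Gamma$ be the group of balanced Laurent monomials, and $S=\Hom(\Gamma,\C^*)$. Let $S'\subset S$ be the subtorus of homomorphisms that depend only on the type.

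For $\zeta=(x,s,y)$ let $D_\zeta$ be the free module over $\C[u_0,v_0]/(u_0v_0-s)$ on symbols $\hat m$, one for each monomial of $C$. It has the unit $\hat1$ and the product
\begin{equation}\label{table}
\hat m\,\hat m'=\sum\gamma_{mm'}^{m''}(x)\,u_0^{\nu}\,\hat m'',
\qquad\text{where $g_i(x)u_0^{-1}$ is read as $y_iv_0$.}
\end{equation}
Let $\cZ^+$ be the scheme of those $\zeta$ for which $g(x)=sy$ and this product is associative. It agrees with $\cZ$ where $s\neq0$, but it may have further components in $s=0$. For a point $\zeta$ of $\cZ^+$, with values in any ring, put
\[
G_\zeta=D_\zeta[u_1,\ldots,u_4,v_1,\ldots,v_4].
\]
Give $\hat m$ the weight $mu_0^{-\kappa(m)}$. Let $R_\zeta$ be the balanced part of $G_\zeta$, and let $B_\zeta$ be its quotient by the span of the types in which one of the eight exponents is at least $a$.

These families are $S$-equivariant. The coordinates $x,s,y$ have non-trivial weights of the forms $m/m'$, $u_0v_0$ and $mm'/(m''u_0v_0)$. Their types are trivial, and their degrees are $0$, $1$ and $-1$. If $s\neq0$, then setting $u_0=1$ gives an isomorphism $B_\zeta\cong Q$ that preserves types.

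For $\zeta=0$ we omit the subscript, and write $B=R/J$. The algebra $R$ has a basis $\Sigma\subset\Gamma$. It consists of the balanced products $\hat m\,u^\alpha v^\beta$ with $\alpha_0\beta_0=0$, where now $\hat m=mu_0^{-\kappa(m)}$. Two basis elements multiply as Laurent monomials if the result is in $\Sigma$, and to zero otherwise.

We take $N$ to be the maximal ideal of $B$, with its monomial basis $\Omega_B$. Then $S\subset T$, and $B_\zeta$ is a point of $W^{S'}$. Let $L\subset GL(N)$ be the centralizer of $S'$. We identify $Q$ with $B_{(0,1,0)}$ and put $Z=\overline{L\cdot Q}$. Thus $B_\zeta\in Z$ for $\zeta\in\cZ$.

The algebra $R$ is generated by the $u_iv_j$ with $(i,j)\neq(0,0)$ and by the balanced $\hat m\,v^\beta$ with $m\neq1$. We call these generators \emph{letters}, and their formal commutative products \emph{words}. Letters have degree at most $\omega$.

\begin{lemma}\label{groebner}
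The relations of $R$ have a Gr\"obner basis in which each element replaces a word of two letters by another word or by $0$. The syzygies of this basis are generated in degrees at most $4\omega$.
\end{lemma}

\begin{proof}
We use the sorting argument of \cite[Ch.~14]{St}. Call a word normal if it contains none of the following pairs: two letters of the second kind; $u_iv_j$ and $u_{i'}v_{j'}$ with $i<i'$, $j>j'$; $u_iv_j$ and $\hat mv^\beta$ with $\beta_{j'}>0$ for some $j'<j$. Sorting the indices shows that normal words correspond bijectively to $\Sigma$.

Give $u_iv_j$ the cost $-ij$, and give $\hat mv^\beta$ the cost $c-5\sum_j j\beta_j$, with $c$ large. Each forbidden pair is zero in $R$ or equals a cheaper normal word. So the forbidden pairs generate an initial ideal. The syzygies come from S-pairs, which involve at most four letters.
\end{proof}

\section{The constant}

The constant in our theorem comes from the multiplicity of $Y$ at $Q$. We now show that it does not vanish. Rename $u_1,\ldots,v_4$ as $\xi_0,\ldots,\xi_7$. Let $\rho$ be the one-parameter subgroup of $S'$ that gives weight $a^i$ to $\xi_i$ and weight $a^8$ to every $t_j$.

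\begin{proposition}\label{constant}
We have $Q\in Y$, and hence $Z\subset Y$. Near $Q$ the variety $Y^\rho$ is smooth and $Y^{S'}=Z$. At a general point $Q'$ of $Y^\rho$ near $Q$ we have $e_\rho(Y,Q')\neq0$.
\end{proposition}

\begin{proof}
A $\rho$-graded associative algebra near $Q$ has the same monomial basis as $Q$ in the generators $\xi_i,t_j$. Comparing weights, we see that its relations are
\[
\xi_i^a=b_i\xi_{i+1}\quad(i<7),\qquad \xi_7^a=\sum b'_jt_j,\qquad (t)^4=0 .
\]
All values of $b,b'$ give algebras of dimension $n+1$. The remaining parameters describe the choice of a homogeneous basis that extends the generators. So the underlying variety of $\cA^\rho$ is smooth near $Q$. The $S'$-graded members have $b=b'=0$ and lie in $L\cdot Q$.

For general $b,b'$ we can eliminate $\xi_1,\ldots,\xi_7$ and one of the $t_j$. The result is $Q'=P/P_{\geq4a^8}$, where $P$ is a polynomial ring with one variable of weight $1$ and the others of weight $a^8$.

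Choose a polynomial curve on which the $n+1$ monomials of weight less than $4a^8$ are linearly independent, and a point of it where their Wronskian is non-zero. Taking $n$-jets there gives a homomorphism $P\to\C[x]/(x^{n+1})$ that is bijective on $P_{<4a^8}$. The weight filtration of $P$ induces a filtration on $\C[x]/(x^{n+1})$ with associated graded algebra $Q'$. Thus $Q'\in Y$, and so all the algebras above lie in $Y$.

Every relation of $Q'$ has larger weight than every element of $Q'$. By Lemma~\ref{slice}, the tangent weights of the slice at $Q'$ are non-zero and have the same sign. Now apply parts (1) and (2) of Lemma~\ref{mult}.
\end{proof}

\section{Deformations of $B$}

A \emph{base} is a finite dimensional local $\Gamma$-graded algebra $\Lambda$. Deformations over $\Lambda$ are flat and graded by Laurent monomials, and all lifts are chosen homogeneous. We call $\Lambda$ \emph{admissible} if one of the following holds.
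\begin{itemize}
\item[(i)] All weights of $\Lambda$ have degree at least $-1$.
\item[(ii)] All weights of $\Lambda$ have trivial type.
\end{itemize}

\begin{lemma}\label{lift}
A deformation $\cB$ of $B$ over an admissible base is a quotient of the balanced part $\cR$ of a deformation $\cG$ of $G$. Such a presentation over a quotient of $\Lambda$ can be extended to $\Lambda$.
\end{lemma}

\begin{proof}
Lift the letters to $\cB$. Lift the relations of Lemma~\ref{groebner} to relations $F_i$ of $\cB$, and lift monomial generators of $J$ to relations $H_j$. By flatness, each generating syzygy of $R$ lifts to a syzygy $\sum r_iF_i+\sum r_j'H_j=0$. In case (i), $r'_j$ has degree at most $4\omega-a<-1$. In case (ii), its type has a negative exponent. In both cases $r'_j=0$. Hence the $F_i$ alone define a flat deformation $\cR$ of $R$.

Let $U\subset\Spec R$ be the union of the open sets $u_iv_j\neq0$, $1\leq i,j\leq4$. The part of $G$ in which the left degree exceeds the right degree by one defines a line bundle $\mathcal L$ on $U$. The \v Cech complex gives
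\[
\bigoplus_{k\in\Z}H^p(U,\mathcal L^k)=H^p\big(\Spec D\times(\C^4\setminus0)^2,\cO\big).
\]
This is $G$ for $p=0$, and zero for $p=1,2$. Since $H^2(U,\cO)=0$, the transition functions of $\mathcal L$ lift to a homogeneous cocycle over $\cR$. Since all $H^1(U,\mathcal L^k)$ vanish, the sections of the powers of the lifted bundle form a flat deformation $\cG$ of $G$, with balanced part $\cR$.

A presentation over a quotient of $\Lambda$ supplies lifts of the letters, the relations and the cocycle over that quotient. These can be lifted further by the same arguments.
\end{proof}

\begin{lemma}\label{point}
To a presentation as in Lemma~\ref{lift}, with lifts of $\hat m,u_i,v_j$, one can attach an equivariant point $\zeta=(x,s,y)$ of $\cZ^+(\Lambda)$, compatibly with quotients of $\Lambda$. In case \emph{(ii)} one also obtains an isomorphism $\cB\cong B_\zeta$. For the defining presentation of $B_\zeta$ the construction returns $\zeta$ and the identity.
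\end{lemma}

\begin{proof}
The algebra $\cD=\cG/(u_1,\ldots,u_4,v_1,\ldots,v_4)$ has the $\Lambda$-basis $\hat mu_0^i$, $\hat mv_0^j$. Only balanced basis elements occur in the expansion of $u_0v_0$. In case (i) they have degree at most $2$, and in case (ii) they have trivial type. So only $1$ occurs, that is, $u_0v_0=s\in\Lambda$. Thus $\cD$ is free over $\Lambda[u_0,v_0]/(u_0v_0-s)$ on the $\hat m$.

Suppose that $\hat m''$ occurs in $\hat m\hat m'$. In case (i), comparing left degrees gives $w(m'')\leq w(m)+w(m')+2$. Hence $w(m'')\leq w(m)+w(m')$, as these numbers are divisible by $4$. So $w$ defines a filtration of $\cD$, and we replace $\cD$ by the associated graded algebra. By the choice of $w$, the remaining terms are those in which $m''$ has the colors of $mm'$. In case (ii) there are no other terms, and nothing is changed. The power of $u_0$ or $v_0$ in each remaining term is forced to be the one in \eqref{table}.

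Put $u_0=1$ and $v_0=s$. We get a color-graded deformation of $C$. It is generated by the $\hat t_i$, and products of four of them vanish, so it is $C\otimes\Lambda$. The span of the $\hat m$ with $m\in K$ is the graph of a unique $x\in E(\Lambda)$. The change from the basis $\hat m$ to the basis $m^x$ preserves this span. Therefore it lifts to $\cD$: insert a factor $u_0$ whenever a multiple of $\hat m$, $m\in K$, is added to $\hat m'$, $m'\notin K$. In the new basis the product is \eqref{table}, with $g(x)=sy$. This defines $\zeta$.

In case (ii), the part of $\cG$ whose types have all eight exponents zero maps isomorphically to $\cD$. So $\cG\cong G_\zeta$. The kernel of $\cR\to\cB$ is the span of the types that do not occur in $B$, and hence $\cB\cong B_\zeta$.
\end{proof}

The next lemma says that $s$ is the only deformation of $B$ that lowers degrees.

\begin{lemma}\label{negative}
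Let $\Lambda=\C[\epsilon]/(\epsilon^2)$ with $\epsilon$ of positive degree. If the attached point has $s=0$, then $\cB$ is trivial.
\end{lemma}

\begin{proof}
The relations of $G$ are $u_0v_0=0$ and the table \eqref{table} for $\zeta=0$. The relations in the table have right degree zero. They hold in $\cG$, because $G$ has no element of negative right degree. Similarly $u_0v_0$ is a constant multiple of $\epsilon$, and this multiple is $s=0$. So $\cG$ and $\cR$ are trivial. Then $\cB$ is given by an $R$-homomorphism $\psi:J\to B$ that multiplies weights by some $\delta\in\Gamma$ of negative degree. We show that $\psi=0$.

The ideal $J$ is generated by monomials $d$ of degree $b\leq a+\omega$, since from a monomial of larger degree one can remove a letter $u_iv_j$ and stay in $J$. Suppose that $\psi(d)\neq0$, so that $d\delta\in\Sigma\setminus J$. Split $d=d'd''$ and $\delta=\delta'\delta''$ into the parts in the variables $t,u$ and in the variables $v$.

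Choose monomials $p'$ in $u_1,\ldots,u_4$ and $p''$ in $v_1,\ldots,v_4$, both with $b$ factors, such that $p'p''d\delta\notin J$. As $2b\leq3(a-1)$, each of them can be chosen to omit one prescribed variable. Some $v_j$ has a negative exponent in $\delta''$, and we let $p''$ omit it. If some $u_i$ with $i\geq1$ has a negative exponent in $\delta'$, we let $p'$ omit it. Otherwise the part of $\delta'$ in the variables $t,u_0$ has negative left degree. In all cases, neither $d'p''\delta$ nor $p'd''\delta$ is in $\Sigma$.

One of $d'p''$ and $p'd''$ lies in $J$, and $\psi$ therefore vanishes on it. The identity $(p'p'')\,d=(p'd'')(d'p'')$ now gives $p'p''\psi(d)=0$. This contradicts the choice of $p',p''$.
\end{proof}

Consider the map $\pi:L\times\cZ^+\to\cA^{S'}$, $(l,\zeta)\mapsto l\cdot B_\zeta$. It is equivariant when $S$ acts on $L$ by conjugation.

\begin{proposition}\label{fixed}
Near $B$ we have $Y^{S'}=Z$, and $\pi$ restricts to a map $L\times\cZ\to Z$ that is smooth at $(1,0)$, with the same relative tangent space as $\pi$.
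\end{proposition}

\begin{proof}
Case (ii) of Lemmas~\ref{lift} and~\ref{point} is the infinitesimal lifting criterion for $\pi$ at $(1,0)$. Graded bases suffice for this criterion, since the map is equivariant. So $\pi$ is smooth there. In $B_\zeta$ we have $(u_0v_1)(u_1v_0)=s\,u_1v_1$, and each of these three monomials spans its type. Hence $\pi^{-1}(L\cdot Q)=\{s\neq0\}$. Taking closures gives $\pi^{-1}(Z)=L\times\cZ$ near $(1,0)$. This proves the second statement.

Let $\cO$ be the completed local ring at $B$ of the slice $Y_1$. It is reduced. Let $\mathfrak b$ be the ideal generated by the homogeneous elements of degree at most $-2$. Apply case (i) of the two lemmas, compatibly, to the Artinian quotients of $\cO/\mathfrak b$. We get a point of $\cZ^+(\cO/\mathfrak b)$. Lift its coordinates to homogeneous elements $x,s,y$ of $\cO$.

By Lemmas~\ref{slice} and~\ref{negative}, the maximal ideal of $\cO$ is generated by $s$ and by homogeneous elements of degree at most $0$. So every homogeneous element of degree $j>0$ is divisible by $s^j$. It follows that
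\begin{equation}\label{divisible}
\text{a homogeneous element of $\mathfrak b$ of degree $j\geq-2$ is divisible by $s^{j+2}$.}
\end{equation}

We claim that $s$ is not a zero divisor. Otherwise all structure constants of positive degree vanish on a component of $Y_1$ through $B$. On that component the $24$ monomials of degree one are independent modulo the square of the maximal ideal. But every component of $Y_1$ through $B$ meets the orbit of $\C[x]/(x^{n+1})$. This proves the claim.

Each $g_i(x)-sy_i$ lies in $\mathfrak b$ and has degree $0$. By \eqref{divisible} it equals $s^2r_i$, where $r_i$ has degree $-2$. Replacing $y_i$ by $y_i+sr_i$ changes nothing modulo $\mathfrak b$, and gives $g(x)=sy$ in $\cO$. Since $s$ is not a zero divisor, $\zeta=(x,s,y)$ is a point of $\cZ(\cO)$.

Let $\cO'$ be the completed local ring of $Y_1^{S'}$. By Lemma~\ref{point}, the universal algebra over $\cO'/\mathfrak b\cO'$ is isomorphic to $B_\zeta$. As $\pi$ is smooth, the universal algebra over $\cO'$ is isomorphic to $B_{\zeta'}$ for an equivariant point $\zeta'=(x',s',y')$ of $\cZ^+$ congruent to $\zeta$ modulo $\mathfrak b$. By \eqref{divisible}, $\zeta'\equiv\zeta$ modulo $s$, and $s'$ is a unit multiple of $s$.

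At a point of $\Spec\cO'$ with $s\neq0$ we have $s'\neq0$, so $\zeta'\in\cZ$. At a point with $s=0$ we have $\zeta'=\zeta\in\cZ$. Thus $Y_1^{S'}\subset Z$ near $B$. Finally, $Y^{S'}$ is locally covered by $L$-translates of $Y_1^{S'}$.
\end{proof}

\section{Residues}\label{residues}

It remains to pass from the origin of $W$ to the point $B$. The set
\[
\Omega_0=\{u_0v_j,\ u_iv_1\ :\ 1\leq i,j\leq4\}\cup\{t_iv_1^{w(t_i)}\}\cup\{u_1v_0\}
\]
is a basis of $\Gamma$. So we have coordinates on $\Lie T$ given by
\[
z_d=\langle d,\theta\rangle+\epsilon_d\quad(d\in\Omega_B),\qquad \theta\in\Lie S,\quad \epsilon_d=0\text{ for }d\in\Omega_0 .
\]
For $\Omega_0\subset\Omega\subset\Omega_B$, let $S_\Omega$ be the subtorus on which $\epsilon_d=0$ for all $d\in\Omega$. The space $W^{S_\Omega}$ has one coordinate $\mu(p,p')$ for each unordered pair with $p,p',pp'\in\Omega$. Let $B_\Omega$ be the point where all of these equal $1$. It is $0$ for $\Omega=\Omega_0$, and $B$ for $\Omega=\Omega_B$.

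We call the step from $\Omega'$ to $\Omega=\Omega'\cup\{d\}$ \emph{elementary} if
\begin{itemize}
\item $B_\Omega$ is associative;
\item in the new coordinates, $d$ occurs only as a product or only as a factor;
\item an associative point of $W^{S_\Omega}$ whose old coordinates are $1$ is determined by one new coordinate, of $S_{\Omega'}$-weight $\pm\epsilon_d$.
\end{itemize}

\begin{lemma}\label{chain}
There is a chain of elementary steps from $\Omega_0$ to $\Omega_B$. It can be found in time polynomial in $n$.
\end{lemma}

\begin{proof}
We use four sets $\Theta_1\subset\Theta_2\subset\Theta_3\subset\Sigma$, each spanning a subalgebra of $R$. The set $\Theta_1$ is generated by $\Omega_0\setminus\{u_1v_0\}$. The set $\Theta_2$ consists of the monomials without $v_0$. The set $\Theta_3$ is generated by $\Theta_2$ and $u_1v_0$. We omit the unit throughout. A subset of $\Theta$ is \emph{closed} if it contains all factors in $\Theta$ of its elements.

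\emph{Adding a product.} Let $\Omega'$ and $\Omega'\cup\{d\}$ be closed in $\Theta$, with $d\notin\Omega_0$. The first two conditions hold. Associativity gives $\mu(pp',p'')=\mu(p,p'p'')$ whenever $pp'p''=d$. These equations identify all the new coordinates in the following three cases.
\begin{itemize}
\item[(a)] $\Theta=\Theta_1$. Here $d$ is uniquely a product of elements of $\Omega_0$.
\item[(b)] $\Theta=\Theta_3$ and $d$ contains $v_0$. Here every new coordinate equals $\mu(u_1v_0,\,d/(u_1v_0))$.
\item[(c)] $\deg d>2\omega$ and $\Theta$ contains all factors of $d$ in $\Sigma$. Here every word for $d$ has at least three letters. All splittings of one word give the same value. By Lemma~\ref{groebner}, any two words for $d$ are connected by replacements of two letters, and the words before and after a replacement have a splitting in common.
\end{itemize}

\emph{Adding a factor.} Let $(\Theta',\Theta,f)$ be $(\Theta_1,\Theta_2,u_0v_1)$ or $(\Theta_3,\Sigma,u_1v_1)$. In the first case let $\hgt d$ be $\deg d$ minus the exponent of $f$ when $d$ is written in the basis $\Omega_0$. In the second case let it be $2\deg d$ minus the exponents of $u_1$ and $v_1$. In both cases $\hgt$ is additive, $\hgt f=0$, $f\Theta\subset\Theta$, and for $d\in\Theta$
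\[
0\leq\hgt d\leq3\deg d,\qquad \deg d>\hgt d\ \Longrightarrow\ d\in\{f\}\cup f\Theta' .
\]
In the second case even $\hgt d\leq2\deg d$. For $H\geq1$ consider the closed set
\[
\Theta(H)=\{d\in\Theta\ :\ \hgt d\leq H,\ \deg d\leq2H+2\}.
\]
Starting from $\Theta(H)\cap\Theta'$, add the other elements of $\Theta(H)$ in order of decreasing degree. They have degree at most $H$. Each intermediate set spans a subalgebra of the algebra with basis $\Theta(H)$, and the new element $d$ is not a product of earlier ones.

We check that $\mu(d,f)$ determines the other new coordinates $\mu(d,p)$. If $p\neq d$ and $\deg dp\leq2H+1$, then $(dp)f=(df)p$ gives $\mu(d,p)=\mu(d,f)$. If $\deg dp=2H+2$, then $p=fp'$ with $p'\in\Theta(H)\cap\Theta'$, and $d(fp')=(df)p'$ gives the same equality. Finally, $(dd)f=(df)d$ gives $\mu(d,d)=\mu(d,f)^2$. So these steps are elementary.

\emph{The chain.} Put $H_1=6\omega$ and $H_2=24\omega+4$. Pass from $\Omega_0$ successively to
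\[
\Theta_2(H_1)\cap\Theta_1,\quad \Theta_2(H_1),\quad \Sigma(H_2)\cap\Theta_3,\quad \Sigma(H_2),\quad \Omega_B .
\]
The first two sets are understood to contain also $u_1v_0$, which occurs in none of their coordinates. The second and fourth stages add factors. The other stages add products, in order of increasing degree. The set $\Theta_2(H_1)$ contains all elements of $\Theta_2$ of degree at most $2\omega$. The set $\Sigma(H_2)$ contains all elements of $\Sigma$ of degree at most $2H_1+2$. So one of (a)--(c) always applies. Also $\Sigma(H_2)\subset\Omega_B$, because $2H_2+2<a$.
\end{proof}

Let $\epsilon_1,\ldots,\epsilon_b$ be the variables $\epsilon_d$ in the order of this chain.

\begin{corollary}\label{res}
The point $B$ lies on only one component of $Y^S$, and
\[
e_S(Y,B)=\pm\lim_{\epsilon_b\to0}\cdots\lim_{\epsilon_1\to0}\ \epsilon_1\cdots\epsilon_b\;e_T(Y,0).
\]
\end{corollary}

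\begin{proof}
In an elementary step, erasing the new coordinates is a limit of rescalings of $d$. So it preserves associativity, and every $B_\Omega$ in the chain lies in $Y$.

Assume inductively that the associative points of $W^{S_{\Omega'}}$ with all coordinates non-zero form the orbit $T\cdot B_{\Omega'}$. Consider the associative points of $W^{S_\Omega}$ with non-zero old coordinates. They form the set $T\cdot B_\Omega\cup T\cdot B_{\Omega'}$, which continues the induction. This irreducible set projects bijectively, hence isomorphically, onto the smooth variety $T\cdot B_{\Omega'}\times\C$. The last factor has weight $\pm\epsilon_d$. Now apply Lemma~\ref{mult}(3) at each step.
\end{proof}

\section{Universality}

\subsection{Segre classes.}
Let $q=(q_1,\ldots,q_c)$ be non-zero bilinear forms on $\C^{r+1}\times\C^{r+1}$ with integer coefficients, and let $V\subset\PP^r\times\PP^r$ be their zero scheme. Every projective scheme over $\Q$ arises in this way, by a Veronese embedding followed by the diagonal. The \emph{size} of $q$ is $r$ plus the sum of the absolute values of the coefficients.

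Let $\cZ_q$ be the closure of $\{(x,x',s,y):q(x,x')=sy,\ s\neq0\}$. Give $x,x',s,y$ the weights $\alpha,\beta,\tau,\alpha+\beta-\tau$, and define
\[
\sigma_q(\alpha,\beta,\tau)=\frac{[\cZ_q]}{(\alpha+\beta-\tau)^c}=\tau\,(\alpha\beta)^{r+1}\,e(\cZ_q,0).
\]
This is a bigraded version of Aluffi's Segre zeta function \cite{Al17}. Restricting to the open set $s\neq0$ shows that $\sigma_q(\alpha,\beta,0)=1$.

The fiber $s=0$ of $\cZ_q$ descends to the normal cone of $V$, embedded in $\cO(1,1)^{\oplus c}$ and scaled with weight $-\tau$. The class of a cone divided by the Euler class of its ambient bundle is the Segre series of the cone \cite[Sect.~4.1]{Fu}. Therefore
\[
\sigma_q=\sum_i s_i(\alpha,\beta)\,(-\tau)^{-i},
\]
where $s_i$ modulo $(\alpha^{r+1},\beta^{r+1})$ is the codimension $i$ part of the push-forward of the Segre class $s(V,\PP^r\times\PP^r)$. For example, if $V$ is finite and reduced, then its number of points is the coefficient of $\alpha^r\beta^r\tau^{-2r}$.

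\begin{theorem}\label{main}
There is an algorithm which, in time polynomial in the size of $q$, produces
\begin{itemize}
\item a number $n$, and linear forms $z_1,\ldots,z_n$ with integer coefficients in $\alpha,\beta,\tau$ and further variables $h_1,h_2,\ldots$;
\item a monomial $h^I$;
\item a quotient $\Pi$ of two products of non-zero linear forms in $\alpha,\beta,\tau$;
\end{itemize}
such that the coefficient of $h^I$ in the Morin Thom polynomial $P_n(z_1,\ldots,z_n)$ is
\[
k\cdot\Pi\cdot\sigma_q(\alpha,\beta,\tau),\qquad k\in\Q\setminus\{0\}.
\]
The constant $k$ is recovered from this coefficient by $\sigma_q(\alpha,\beta,0)=1$.
\end{theorem}

\begin{proof}
We first choose the ideal $K$. Consider the projective plane of linear forms in $t_0,t_1,t_2$, with affine coordinates $t_0+\xi t_1+\eta t_2$. Take the coordinate triangle, a vertical line $\xi=x_i$ for each $i$, and the point at infinity of slope $x'_j$ for each $j$. Starting at $(0,\eta)$, follow the line of slope $x'_j$ to $\xi=x_i$, and return horizontally to $\xi=0$. This leads to $(0,\eta+x_ix'_j)$. Using the two slopes in the other order leads to $(0,\eta-x_ix'_j)$.

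Write each form $q_\nu$ as a sum of terms $\pm x_ix'_j$, and make the corresponding moves, starting at the origin. Require the last point to lie on the side $\eta=0$ of the triangle. We obtain a list of points, lines and incidences. For $x=x'=0$ all the points and lines are coordinate subspaces. Even there, each auxiliary element is the join or the intersection of two distinct earlier elements. So near this configuration the incidence scheme is equivariantly isomorphic to $\C^6\times\{q=0\}$, where $\C^6$ moves the triangle.

Give $t_0,t_1,t_2$ one common color. For each point $p$ and each line $l$ of the list take a variable $t_p$ or $t_l$, each with a color of its own. Regard $p$ and $l$ as spaces of linear forms, in their positions for $x=x'=0$. Let the quadratic part of $K$ be the sum of the spaces $t_p\,p$ and $t_l\,l$. For each listed incidence, let $K$ meet the graded piece $t_pt_l\langle t_0,t_1,t_2\rangle$ in $t_pt_l\,l$. Let $K$ contain all other cubic pieces. Then $X$ is an affine chart of the incidence scheme.

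The torus $S/S'$ has the characters $\alpha=t_0/t_1$, $\beta=t_1/t_2$ and $\tau=u_0v_0$ as a basis. In suitable equivariant formal coordinates on $E$, the ideal of $X$ is generated by the $q_\nu$ and by some of the coordinates. The weights $\chi$ of these coordinates are those of $E$ with the weights of $\C^6\times\C^{2r+2}$ removed. Hence
\begin{equation}\label{eZ}
e_S(\cZ,0)=\frac{\sigma_q}{\tau\,(\alpha\beta)^{r+1}\,e'(\C^6)\prod_\chi(\chi-\tau)}\neq0 .
\end{equation}

Now apply the previous sections to this $K$. By Proposition~\ref{fixed} and Lemma~\ref{mult}(1),
\begin{equation}\label{eZZ}
e_S(Z,B)=e_S(\cZ,0)\,e'(\ker d\pi)/e'(\Lie L).
\end{equation}
Split $\Lie S$ over $\Z$ into $\Lie S'$, with variable $\theta'$, and a complement with coordinates $\alpha,\beta,\tau$. By Proposition~\ref{constant} and Lemma~\ref{mult}(3), the function $e_{S'}(Y,Q)$ is non-zero. Its leading term along the line $\C\rho$ is $e_\rho(Y,Q')/e'(T_QY^\rho)$. By Proposition~\ref{fixed} and Lemma~\ref{mult}(3), the part of $e_S(Y,B)$ of lowest degree in $\alpha,\beta,\tau$ is $e_{S'}(Y,Q)(\theta')\,e_S(Z,B)$. In particular $e_S(Y,B)\neq0$.

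In \eqref{Pn}, take the term of lowest order in $\epsilon_1$, then in $\epsilon_2$, and so on. Then take the part of lowest degree in $\alpha,\beta,\tau$. These operations are multiplicative. By Corollary~\ref{res}, the result is a non-zero multiple of a monomial in the $\epsilon_i$ times
\begin{equation}\label{initial}
F(\theta')\cdot e'(W^{S'})\,e_S(Z,B).
\end{equation}
Here the polynomial $F$ is $e_{S'}(Y,Q)$ times the product of the non-zero $S'$-weights of $W$. By \eqref{eZ} and \eqref{eZZ}, the rest of \eqref{initial} has the form $\Pi\,\sigma_q$.

Choose an integral $\theta_1\in\Lie S'$ on which no non-zero $S'$-weight of $W$ vanishes. Substitute $\theta'=h_1\rho+h_2\theta_1$ and $\epsilon_i=h_{i+2}$. By the formula for the leading term above, $F$ has a non-zero term of order
\[
(\dim W^\rho-\dim W^{S'})-(\dim_QY^\rho-\dim Z)
\]
in $h_2$. Together with the monomial in the $\epsilon_i$, this term defines $h^I$. Since $P_n$ is homogeneous, no part of higher degree in $\alpha,\beta,\tau$ contributes to the coefficient of $h^I$. So this coefficient is $k\,\Pi\,\sigma_q$ with $k\neq0$.

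The numbers $\dim C$, $\omega$ and $n$ are polynomial in the size of $q$. The vector $\theta_1$ can be found by trying polynomially many points of a moment curve. The weights of $\ker d\pi$ are found by linear algebra from the equations of $\cZ^+$. So are $\dim Z$ and $\dim_QY^\rho$, which are the dimensions of the orbits of $Q$ and $Q'$ under the centralizers of $S'$ and $\rho$. All the other data are explicit.
\end{proof}

\subsection{Counting solutions.}
By a \emph{Morin number} we mean a characteristic number $\int_M\tp(A_n)(\mathcal F-\mathcal E)$, where $M$ is a product of projective spaces and $\mathcal E,\mathcal F$ are sums of line bundles. As input, $n$, the ranks and the dimensions are written in unary. The coefficient of any monomial in an integral linear substitution into $P_n$ is a Morin number.

\begin{corollary}\label{count}
With an oracle for Morin numbers one can compute, in deterministic polynomial time, the Euler characteristic of the set of complex solutions of any system of polynomial equations with integer coefficients. In particular, one can compute the number of solutions when it is finite.
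\end{corollary}

\begin{proof}
The coefficient in Theorem~\ref{main} is a polynomial in three variables, of polynomially bounded degree. So polynomially many Morin numbers determine $\sigma_q$.

Let $\Phi$ be a non-zero cubic form on $\PP^r$, with polynomially bounded integer coefficients, and let $V$ be the scheme defined by its partial derivatives. Embedded diagonally, $V$ is given by bilinear equations of polynomial size. Moreover $s(V,\PP^r)=c(T\PP^r)\cap s(V,\PP^r\times\PP^r)$ by \cite[Ex.~4.2.6]{Fu}. So we can compute the degrees $\bar s_j$ of the codimension $j$ parts of $s(V,\PP^r)$. The projective degrees of the gradient map of $\Phi$ are $\delta_i=2^i-\sum_{j\geq1}\binom ij2^{i-j}\bar s_j$. By \cite[Thm.~2.1]{Al03},
\[
\chi(\PP^r\setminus\{\Phi=0\})=\sum_{i=0}^r(-1)^i\delta_i .
\]

Given a system, introduce a new variable for each arithmetic operation, building the coefficients from $1$ by doubling and adding. We get an isomorphic solution set, defined by equations $f_i=0$ of degree at most two with bounded coefficients. We may assume that one of them is quadratic. Let $\phi=\sum y_if_i-1$, with new variables $y_i$. The hypersurface $\phi=0$ is a bundle of affine spaces over the complement of the solution set. Hence the solution set has the same Euler characteristic as $\{\phi\neq0\}$. This is the difference of the Euler characteristics above for two cubic forms, the homogenization of $\phi$ and its cubic part.
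\end{proof}

\begin{remark}
Counting complex solutions defines the complexity class $\mathrm{GCC}\supset\#\mathrm P$ of \cite{BC}, and computing the Euler characteristic is complete for $\mathrm{FP}^{\mathrm{GCC}}$ \cite{BCL}. Hardness for $\#\mathrm P$ alone would say nothing about closed formulas, since characteristic numbers of $\tp(A_1)=c_{\ell+1}$ already include permanents.

The Giambelli--Thom--Porteous formula expresses its characteristic numbers as signed counts of objects of polynomial size that can be recognized in polynomial time. Suppose that some formula did the same for $A_n$, uniformly in $n$. By Corollary~\ref{count}, the solutions of every polynomial system could then be counted in polynomial time with a $\#\mathrm P$ oracle. To our knowledge this is open; they can be counted with an oracle for the counting hierarchy \cite{AGS}. Thus we do not rule out such a formula unconditionally. We show that it would also be a formula for the number of solutions of an arbitrary system.
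\end{remark}

\begin{remark}
Our substitutions use the relative dimension $\binom n2$. By the lowering operators of \cite{FR07}, the Thom polynomial in any larger relative dimension contains the same information. We do not know whether Corollary~\ref{count} holds for a fixed relative dimension, such as $\ell=0$.
\end{remark}

\end{document}
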